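# The instanton formula for gauged linear sigma models in every genus and phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tian and Xu constructed correlation functions for a gauged linear sigma model (GLSM) in a geometric phase and proved that they satisfy the splitting axioms. They conjectured that these are Gromov–Witten invariants of the classical vacuum, corrected by a count of pointlike instantons. For algebraic GLSMs we prove such a formula in every genus. It holds in any phase, for any reductive gauge group and for all broad insertions. In a geometric phase it expresses all correlation functions through Gromov–Witten classes of the vacuum. The instantons must be counted equivariantly under rotation; without this the formula is false.

## 1. Results

### 1.1 Setting

Let a reductive group $\Gamma$ act on a smooth irreducible affine variety $V$ over $\mathbb C$. Let $\chi:\Gamma\to\mathbb C^*$ be surjective with kernel $G$. Let $W\in\mathcal O(V)$ have weight $\chi$, and let $\vartheta$ be a character of $\Gamma$. Write $V^{ss}$ for the $(G,\vartheta|_G)$-semistable locus and $\mathrm{Crit}^{ss}=\mathrm{Crit}\,W\cap V^{ss}$. We assume:

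* **(H1)** $V^{ss}=V^s$, so $Y=[V^{ss}/G]$ is a smooth separated Deligne–Mumford (DM) stack.
* **(H2)** The vacuum $X=[\mathrm{Crit}^{ss}/G]$ is proper. It may be singular.
* **(H3)** Every point of $\mathrm{Crit}^{ss}$ is $(\Gamma,\vartheta)$-semistable.

Condition (H3) is the "good lift" condition of [FJR], imposed only on the critical locus. After replacing $\vartheta$ by a power, fix functions $\eta_0,\dots,\eta_N$ of weight $\vartheta$ with no common zero on $\mathrm{Crit}^{ss}$. They all vanish on $V\setminus V^{ss}$.

An *LG quasimap* [FJR] is a representable map $u$ from a twisted marked curve to $[V/\Gamma]$, together with an isomorphism $u^*L_\chi\cong\omega^{\log}$. Its *base points*, the points not mapping to $[V^{ss}/\Gamma]$, must be finite in number and disjoint from the special points (nodes and markings). It is *critical* if it factors through $[\mathrm{Crit}\,W/\Gamma]$. In that case $(u^*L_\vartheta,\eta(u))$ descends to a quasimap from the coarse curve to $\mathbb P^N$, of some degree $d\ge0$. Consider the condition

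* **(S)** every rational component with fewer than three special points has positive degree.

A critical quasimap satisfying (S) is *$0$-stable* if every rational component has at least two special points. It is *$\infty$-stable* if it has no base points. The $0$-stable quasimaps are the algebraic counterpart of Tian and Xu's stable solutions, with two-pointed rational components as solitons (compare [Ve]).

Section 3 defines a state space $\mathcal H$, the full rational vanishing cohomology of $W$ on the rigidified inertia stack of $Y$. It also defines a diagonal class $\Delta\in\mathcal H^{\otimes2}$ and, by virtual integration, correlators
$$\Omega^0_{g,n},\ \Omega^\infty_{g,n}:\mathcal H^{\otimes n}\to H^*(\overline M_{g,n};\mathbb Q)[[q]]\qquad(2g-2+n>0).$$
Section 6 defines the *instanton class* $c(z)\in q\,\mathcal H[z][[q]]$. It is a rotation-equivariant count of critical quasimaps on the affine line modulo translation.

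Let $\pi_k:\overline M_{g,n+k}\to\overline M_{g,n}$ be the forgetful map. Let $K_j$ be the pullback of $\psi_{n+1}$ under the map $\overline M_{g,n+k}\to\overline M_{g,n+1}$ that keeps only the $j$-th extra marking.

**Theorem A.** *Assume (H1)–(H3). Both $\Omega^0$ and $\Omega^\infty$ satisfy the separating and non-separating splitting axioms with respect to $\Delta$. For all $2g-2+n>0$ and all $\alpha\in\mathcal H^{\otimes n}$,*
$$\boxed{\ \Omega^0_{g,n}(\alpha)=\sum_{k\ge0}\frac1{k!}\,\pi_{k*}\,\Omega^\infty_{g,n+k}\big(\alpha,c(K_1),\dots,c(K_k)\big).\ }\tag{1}$$

Here inserting $\phi K_j^a$ means inserting $\phi$ and multiplying by $K_j^a$.

### 1.2 Geometric phases

Call the model a *geometric phase* if:

* $\Gamma=G\times\mathbb C^*$, $\chi$ is the projection, and $\vartheta$ is a character of $G$;
* $G$ acts freely on $V^{ss}$, and $X$ is proper;
* $W$ is Morse–Bott on $V^{ss}$, and $\mathbb C^*$ fixes $\mathrm{Crit}^{ss}$ pointwise.

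Then (H3) holds: take the $\mathbb C^*$-invariant parts of $G$-semi-invariants.

This includes every geometric phase satisfying Hypothesis 3.4 of [TX] whose data are affine algebraic, with stability given by a character. Indeed, their homomorphism $\iota_W$ is central because $G$ acts freely. By their hypotheses (a) and (b), we may let $\xi^r\in\mathbb C^*$ act as $\xi\,\iota_W(\xi)^{-1}$. Their $r$-th root of $\omega^{\log}$ then decouples, and we omit it.

Let $E=\bigoplus E_j$ be the weight decomposition of the normal bundle of $X$ in $Y$. Put $F=\bigoplus_{j\le0}E_j$ and $m=\operatorname{rk}F$. All spaces of critical quasimaps are disjoint unions over the components of $X$, so we treat locally constant functions on $X$ as constants. Set
$$\Omega^{\rm GLSM}_{g,n}=(-1)^{m(1-g)}\Omega^0_{g,n},$$
and let $\Omega^X_{g,n,\beta}$ denote the Gromov–Witten classes of $X$.

**Theorem B.** *In a geometric phase there is an isomorphism $\mathcal H\cong H^*(X;\mathbb Q)$ under which $\Omega^{\rm GLSM}$ satisfies both splitting axioms for the diagonal of $X$, and*
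$$\Omega^{\rm GLSM}_{g,n}(\alpha)=\sum_{k,\beta}\frac{(-1)^{\int_\beta c_1(F)}q^{\deg\beta}}{k!}\,\pi_{k*}\,\Omega^X_{g,n+k,\beta}\big(\alpha,c(K_1),\dots,c(K_k)\big).\tag{2}$$

In a geometric phase a critical quasimap $u$ is an ordinary quasimap to $X$. Let $\kappa(u)$ be its degree against $c_1(T_{[V/G]})$.

**Corollary C.** *Consider a geometric phase.*

1. *If $\kappa>0$ on all instantons, only $k=0$ contributes to (2).*
2. *If $\kappa=0$ on all instantons, then $c(z)=b+b_0z$ with $b\in H^2(X)[[q]]$ and $b_0\in H^0(X)[[q]]$, and*
$$\Omega^{\rm GLSM}_{g,n}=e^{(2g-2+n)b_0}\sum_\beta(-1)^{\int_\beta c_1(F)}q^{\deg\beta}e^{\int_\beta b}\,\Omega^X_{g,n,\beta}.$$
3. *For $W=p\,x_1x_2$, no class independent of $z$ can replace $c(z)$ in (2).*

### 1.3 Previous results and what is new

Tian and Xu [TX, TX2] construct correlators in geometric phases and prove the splitting axioms. In [TX3] they define a non-equivariant instanton class. Conjecture 6.2 of [TX] predicts a numerical formula of the form (2) with a class independent of $z$.

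Favero and Kim [FK], following [FJR], construct a cohomological field theory in every phase, for linear $V$ with a good lift. They do not compare different stability conditions.

To my knowledge, the best previous all-genus comparisons are these.

* Ciocan-Fontanine and Kim [CK] treat complete intersections in projective space.
* Zhou [Zh] treats GIT quotients of affine local complete intersections, with no superpotential; see [GZZ] for a recent variant. The $p$-field theorems [CL, CJW] relate such theories to potentials of the form $\langle p,s(x)\rangle$.
* Clader, Janda and Ruan [CJR] treat both phases of the GLSM of a complete intersection in weighted projective space, for insertions of compact type.

The new result is formula (1) for a general superpotential, gauge group and phase, with all broad insertions, together with its consequence (2). The factor $e^{(2g-2+n)b_0}$ is already visible for complete intersections in [CK].

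**Scope.** The virtual classes here are built from algebraic moduli stacks. I do not treat non-algebraic Kähler $V$, and I do not prove that these classes equal those of [TX2] or [FK]. Thus Theorem B corrects and proves the *algebraic* form of the Tian–Xu conjecture. Unlike [CK, Zh, CJR], I treat only the two extreme stability conditions and do not express the correction through an $I$-function.

**Method.** The proof is an algebraic version of the adiabatic limit of Gaio–Salamon [GS], as proposed in [TX]. It adapts Woodward's scaled curves [Wo], introduced for a fixed domain, to moving curves. Section 2 is a topological form of Kiem–Li cosection localization [KL]; see [CTZ] for related pullbacks in K-theory.

## 2. A localized pullback

Stacks are locally of finite type over $\mathbb C$. For a locally closed subset $A$ of the analytification of a derived Artin stack, $H(A)$ denotes rational Borel–Moore homology. It ignores derived and nonreduced structure. We use the standard consequences of the six operations on topological stacks (see [Kh] and its references):

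* localization sequences, exterior products and cap products;
* smooth pullback and Gysin maps;
* pushforward along proper morphisms of DM type;
* homotopy invariance for vector bundle stacks.

For a space $T$ with a function $w$, write $T^+=\{\operatorname{Re}w\ge0\}$. Products carry the sum of the functions.

Let $f:M\to T$ be quasi-smooth. By [Kh, §1.4] there is a derived Artin stack $D_f\to T\times\mathbb A^1_s$. A point of $D_f$ over $S\to\mathbb A^1$ is a map $S\to T$ together with a lift to $M$ over the derived fibre $S_0$. Over $s\ne0$ this stack is $T\times\mathbb G_m$. Its fibre at $s=0$ is the vector bundle stack $N_f=\operatorname{Tot}(T_f[1])$. The construction is functorial, commutes with derived base change, and satisfies $D_{f_1\times f_2}=D_{f_1}\times_{\mathbb A^1}D_{f_2}$.

An *LG morphism* is a quasi-smooth $f$ of DM type, with a function $w$ on $T$ and a linear function $\sigma$ on $N_f$, such that $w/s$ and $\sigma$ are restrictions of one regular function $\tilde w$ on $D_f$. Any null-homotopy of $w\circ f$ gives such a structure, through the induced map $D_f\to D_{0\to\mathbb A^1}=\mathbb A^2$. LG morphisms are stable under base change and products.

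Let $Z\subset M$ be the closed set over which $\sigma$ vanishes. The closed subset $\{s\in[0,\infty),\ \operatorname{Re}\tilde w\ge0\}$ of $D_f$ is the union of $T^+\times(0,\infty)$ and $N_f^+$. Taking the product with $(0,\infty)$ and then the boundary gives
$$\mathrm{sp}:H(T^+)\to H(N_f^+).$$
We fix the sign so that $\mathrm{sp}=\mathrm{id}$ when $f=\mathrm{id}$.

Locally over $M\setminus Z$, the stack $N_f^+$ is the product of a vector bundle stack and a closed half-plane. A closed half-plane has no Borel–Moore homology, so $H(N_f^+|_{M\setminus Z})=0$. Hence we can define
$$\Phi_f:\ H(T^+)\xrightarrow{\ \mathrm{sp}\ }H(N_f^+)\xleftarrow{\ \cong\ }H(N_f|_Z)\xleftarrow{\ \cong\ }H(Z).$$
The same definition applies over any analytic open subset of $T$.

If $T$ is smooth and $w=0$, then $\mathrm{sp}[T]$ is the class of the intrinsic normal cone. If also $\sigma=0$, then $\Phi_f[T]$ is the usual virtual class.

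**Lemma 2.1.**

(a) *Under base change in $T$, the map $\Phi$ commutes with finite pushforward, smooth pullback, restriction to analytic open sets, and Gysin maps induced by morphisms of smooth DM stacks. It also commutes with cap product by $H^*(T)$ and with restriction to open substacks of $M$.*

(b) *Let $p:T\to T'$ be smooth. Suppose $f$ and $pf$ are LG morphisms, and that $w,\sigma$ for $f$ are pulled back from those for $pf$. Then the two have the same $Z$, and $\Phi_f\circ p^*=\Phi_{pf}$.*

(c) $\Phi_{f_1\times f_2}(a_1\times a_2)=\Phi_{f_1}(a_1)\times\Phi_{f_2}(a_2)$.

*Proof.* (a) The definition uses only a boundary map, a closed pushforward and smooth pullbacks, on spaces whose formation commutes with base change. Each of these commutes with the listed operations.

(b) The map $D_f\to D_{pf}$ is a base change of $T\times\mathbb A^1\to D_p$. The latter has relative tangent complex $T_p$, so both maps are smooth. Moreover $N_f\to N_{pf}$ is fibrewise surjective, so the two sets $Z$ agree. Now use that boundary maps commute with smooth pullback.

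(c) Take the product of the two closed subsets used to define $\mathrm{sp}$, and restrict it to the sector $0\le s_1\le s_2$. The class $a_1\times a_2\times[\text{open sector}]$ has boundary on two open rays. Its parts are $a_1\times a_2$ along $s_1=s_2$ and $\mathrm{sp}(a_1)\times a_2$ along $s_1=0$, with opposite orientations. Since $\partial\partial=0$, we get $\mathrm{sp}(a_1\times a_2)=\mathrm{sp}(a_1)\times\mathrm{sp}(a_2)$. The other two arrows commute with products. ∎

## 3. The correlators

Let $I$ be the rigidified cyclotomic inertia stack of $Y$ [AGV]. It is smooth, and it carries the locally constant function $r$ giving the order of the band. The function $W$ descends to $I$. Its critical set $I_X$ is the part of $I$ lying over $X$. This set is compact, and $W$ vanishes on it by homogeneity. Define
$$\mathcal H=\varinjlim_{U\supset I_X}H(U^+),$$
where $U$ runs over analytic open neighbourhoods. Up to shifts, this is the cohomology of the vanishing cycle complex.

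The Thom–Sebastiani theorem [Ma] says that the inclusion $U^+\times U^+\subset(U\times U)^+$ induces an isomorphism of vanishing cycle complexes. With the Künneth formula, it gives $\mathcal H^{\otimes2}\cong\varinjlim H((U\times U)^+)$.

Let $\iota:I\to I$ invert the band and act by $-1\in\mathbb C^*=\Gamma/G$. Then $W\circ\iota=-W$, so we may set
$$\Delta=(\mathrm{id},\iota)_*(r\,[I])\in\mathcal H^{\otimes2}.$$

Let $\mathfrak M_{g,n}$ and $\mathfrak M^{tw}_{g,n}$ be the smooth stacks of prestable curves and of twisted curves. The map $\mathfrak M^{tw}_{g,n}\to\mathfrak M_{g,n}$ is flat: in local charts it raises the smoothing parameter of a node of order $r$ to the $r$-th power [Ol].

Let $\mathbf Q_{g,n}$ be the derived mapping stack of all LG quasimaps, with no stability condition. The residue trivializes $\omega^{\log}$ along the marking divisor $\Sigma$. Evaluation therefore gives
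$$f:\mathbf Q_{g,n}\to\mathfrak M^{tw}_{g,n}\times I^n,\qquad T_f=R\pi_*\big(u^*\mathbb T(-\Sigma)\big),\qquad\mathbb T=[\mathfrak g\to TV].$$
Since $u$ is generically stable on each component, $T_f$ has amplitude $[0,1]$. So $f$ is quasi-smooth and of DM type.

Put $w=\sum_iW(\mathrm{pr}_i)$ on $I^n$. The section $W(u)$ of $\omega^{\log}$ has residues $W\circ\mathrm{ev}_i$. In the triangle
$$R\pi_*\omega^{\log}\to\mathcal O^n\to R\pi_*\omega[1],$$
the second arrow followed by the trace is summation. This gives a null-homotopy of $w\circ f$, so $f$ is an LG morphism. Up to a universal sign, $\sigma$ is the map
$$H^1(u^*\mathbb T(-\Sigma))\xrightarrow{\ dW\ }H^1(\omega)=\mathbb C.\tag{3}$$
By Serre duality it vanishes exactly when $dW(u)=0$. Thus $Z$ is the underlying set of the stack $\mathcal Z_{g,n}$ of critical quasimaps.

Given $S\to\mathfrak M_{g,n}$, write $\mathcal Z_S=\mathcal Z_{g,n}\times_{\mathfrak M_{g,n}}S$. For an algebraic cycle $a$ on $S$, let $a^{tw}$ be its flat pullback to $S\times_{\mathfrak M_{g,n}}\mathfrak M^{tw}_{g,n}$. For $\alpha\in\mathcal H^{\otimes n}$, use the base change of $f$ to define
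$$\langle a;\alpha\rangle=\Phi(a^{tw}\times\alpha)\in H(\mathcal Z_S).$$
This is well defined on germs, because critical quasimaps evaluate into $I_X$.

For $\epsilon\in\{0,\infty\}$, the $\epsilon$-stable quasimaps of degree $d$ form an open substack $\mathcal Z^\epsilon_{g,n,d}\subset\mathcal Z_{g,n}$. It is a proper DM stack by Proposition 5.1. With $\mathrm{st}$ the stabilization map, set
$$\Omega^\epsilon_{g,n}(\alpha)=\sum_dq^d\ \mathrm{PD}\ \mathrm{st}_*\big(\langle[\mathfrak M_{g,n}];\alpha\rangle|_{\mathcal Z^\epsilon_{g,n,d}}\big).$$

Now let $\mathfrak G=\prod_v\mathfrak M_{g_v,n_v}\to\mathfrak M_{g,n}$ glue $k$ pairs of markings, and let $S\to\mathfrak G$ be any morphism. Up to nilpotents, cutting these $k$ nodes defines a morphism
$$\mathrm{cut}:\mathcal Z_S\to\Big(\prod_v\mathcal Z_{g_v,n_v}\Big)\times_{\mathfrak G}S.$$

**Lemma 3.1.** *The map $\mathrm{cut}$ is finite. For every cycle $a$ on $S$,*
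$$\mathrm{cut}_*\langle a;\alpha\rangle=\langle a;\alpha\otimes\Delta^{\otimes k}\rangle,$$
*where the right side uses the product of the LG morphisms for the pairs $(g_v,n_v)$.*

*Proof.* Put $\mathfrak G^{tw}=\prod\mathfrak M^{tw}_{g_v,n_v}$. Let $\mathfrak G'\to\mathfrak G^{tw}$ be the étale stack of band-inverting identifications of the paired gerbes.

In local charts, $\mathfrak G\times_{\mathfrak M_{g,n}}\mathfrak M^{tw}_{g,n}$ is cut out by $\varepsilon_j^{r_j}=0$, where the $\varepsilon_j$ are the smoothing parameters of the $k$ twisted nodes. The stack $\mathfrak G'$ is cut out by $\varepsilon_j=0$. So $a^{tw}$ is $\prod r_j$ times the flat pullback of $a$ to $S\times_{\mathfrak G}\mathfrak G'$.

A nodal twisted curve is the pushout of its partial normalization along the gerbes [AGV, §5.2 and Appendix A], and the two residues at a node are opposite. Hence
$$\mathbf Q':=\mathbf Q_{g,n}\times_{\mathfrak M^{tw}_{g,n}}\mathfrak G'\ \cong\ \Big(\prod_v\mathbf Q_{g_v,n_v}\Big)\times_{I^{2k}}I^k,$$
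where $I^k\to I^{2k}$ is the finite map $(\mathrm{id},\iota)^k$. This is an equivalence of derived stacks, since the normalization sequence identifies the tangent complexes. In particular $\mathrm{cut}$ is finite.

The two descriptions give LG morphisms
$$\mathbf Q'\to\mathfrak G'\times I^n\qquad\text{and}\qquad\mathbf Q'\to\mathfrak G^{tw}\times I^n\times I^k.$$
Both targets are smooth over $\mathfrak G^{tw}\times I^n$, and the first is étale over it. Both functions are pulled back from $I^n$, because $W+W\circ\iota=0$. The maps (3) are compatible, because the trace is compatible with normalization.

After base change to $S$, Lemma 2.1(b) identifies $\langle a;\alpha\rangle$ with $\Phi$ for the second morphism, applied to the pullback of $a$ times $\alpha\times(r[I])^{\times k}$. Finally apply Lemma 2.1(a) to the finite map $(\mathrm{id},\iota)^k$. ∎

## 4. Scaled curves

Let $C$ be a prestable curve of type $(g,n)$ with $2g-2+n>0$, and let $\rho:C\to\bar C$ be its stabilization. A *tail* is a maximal connected unmarked subcurve of genus zero meeting the rest of $C$ in one point. The components outside the tails form the *core*. A *leaf* is a rational component with exactly one special point.

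Put
$$\mathcal T=\rho^*\omega^{\log}_{\bar C}\otimes(\omega_C^{\log})^{-1}.$$
Pullback of logarithmic forms gives a map $\delta:\mathcal T\to\mathcal O_C$, defined in families. Contracting a chain of two-pointed rational curves preserves $\omega^{\log}$. A tail component arises from a substitution $x=\varepsilon x'$, for which $dx=\varepsilon\,dx'$. Thus $\delta$ vanishes on the tails. On the core it identifies $\mathcal T$ with the ideal of the attaching points.

A *scaling* is a section $\tau\in H^0(C,\mathcal T)$. Let $\mathfrak S\to\mathfrak M_{g,n}$ be the stack of pairs $(C,\tau)$. The formula $t=\delta\tau\in H^0(\mathcal O_C)$ defines a function $t:\mathfrak S\to\mathbb A^1$. Let $[\mathfrak S]$ be the cycle of the closure of $\{t\ne0\}$.

Let $\mathfrak A$ be the stack of tuples $(C,\infty,\ell,\tau)$, where $(C,\infty)\in\mathfrak M_{0,1}$, $\ell$ is a line, and $\tau$ is a section of $(\omega_C^{\log})^{-1}\otimes\ell$ vanishing at $\infty$. For smooth $C$, such a $\tau$ is a translation-invariant vector field on the affine line $C\setminus\infty$, with coefficients in $\ell$. Let $[\mathfrak A]$ be the cycle of the closure of the locus where $C$ is smooth. It has dimension $-2$. The line $\ell$ defines a map $\mathfrak A\to B\mathbb C^*$.

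**Lemma 4.1.** *At a geometric point of $\mathfrak S$ with $t\neq0$, the curve has no tails and $\tau=t\delta^{-1}$. At a geometric point of $\mathfrak S$ with $t=0$, or of $\mathfrak A$, the section $\tau$ vanishes off the leaves. On each leaf it is an arbitrary translation field.*

*Proof.* The first claim follows from the description of $\delta$. If $t=0$, then $\tau$ vanishes on the core. Proceed outwards from the core, or from $\infty$. On a tail component with $j$ outer nodes, $\tau$ is a section of a line bundle of degree $1-j$ that vanishes at the inner special point. It is therefore zero if $j\ge1$. If $j=0$, it is any member of a one-dimensional space. ∎

We also write $K_j$ for the line bundle on $\mathfrak M_{g,n+k}$ with fibre $\rho^*\omega^{\log}_{\bar C}$ at the $j$-th extra marking, where $\bar C$ is the $n$-pointed stabilization. It is pulled back from $\overline M_{g,n+k}$, where its first Chern class is the class $K_j$ of §1. Let
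$$\mathfrak D_k\to\mathfrak M_{g,n+k}\times\mathfrak A^k$$
be the $(\mathbb C^*)^k$-torsor of isomorphisms $\ell_j\cong K_j$. Let $[\mathfrak D_k]$ be the pullback of $[\mathfrak M_{g,n+k}]\times[\mathfrak A]^k$.

Glue the $k$ rational curves to the extra markings and extend their scalings by zero. This defines a map $\mathrm{gl}_k:\mathfrak D_k\to\mathfrak S$. It is finite, because $\mathfrak D_k$ is closed in the base change to $\mathfrak S$ of the finite gluing map $\mathfrak M_{g,n+k}\times\mathfrak M_{0,1}^k\to\mathfrak M_{g,n}$.

**Lemma 4.2.** *The divisor of $t$ on $[\mathfrak S]$ is the locally finite sum $\sum_{k\ge0}\frac1{k!}\,\mathrm{gl}_{k*}[\mathfrak D_k]$.*

*Proof.* The divisor has dimension $3g-3+n$. By Lemma 4.1, the part of $\{t=0\}$ where $C$ has $e$ nodes and $k$ leaves has dimension $3g-3+n-e+k$. We have $k\le e$, with equality only when $C$ is a smooth curve with $k$ leaves attached. For each $k$ this locus is irreducible, and $[\mathfrak D_k]$ maps onto its closure with degree $k!$. It remains to show that this locus has multiplicity one in the divisor.

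Near such a curve, let $\varepsilon_1,\dots,\varepsilon_k$ be the smoothing parameters. The universal curve is the blow-up of the smooth family $\bar C$ along disjoint loci $\{x_j=\varepsilon_j=0\}$, and $\mathcal T$ is the ideal of the exceptional divisor. So $R\pi_*\mathcal T$ is the fibre of $R\bar\pi_*\mathcal O_{\bar C}\to\bigoplus_j\mathcal O/\varepsilon_j$. Locally this is
$$\big[\mathcal O^{k+1}\to\mathcal O^k\big]\oplus\mathcal O^g[-1],\qquad(t,a_1,\dots,a_k)\mapsto(t-a_j\varepsilon_j)_j.$$
Thus $\mathfrak S$ has local equations $t=a_1\varepsilon_1=\dots=a_k\varepsilon_k$. At the generic point of our locus all $a_j$ are nonzero, so $t$ is a smooth morphism there. The multiplicity is one. ∎

## 5. Properness

Call a point of $\mathcal Z_{\mathfrak S}$ or $\mathcal Z_{\mathfrak A}$ *stable* if it satisfies (S) and

* **(B)** $\tau$ is nonzero at every base point.

Both conditions are open; (S) says that $\omega^{\log}\otimes u^*L_\vartheta^3$ is ample. Let $\mathcal M_d\subset\mathcal Z_{\mathfrak S}$ and $\mathcal A_d\subset\mathcal Z_{\mathfrak A}$ be the stable loci in degree $d$. We call the points of $\mathcal A_d$ *instantons*. Every curve in $\mathfrak M_{0,1}$ has a leaf, so $\mathcal A_0$ is empty.

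**Proposition 5.1.** *The maps $t:\mathcal M_d\to\mathbb A^1$ and $\mathcal A_d\to B\mathbb C^*$ are proper and of DM type. In particular the substacks $\mathcal Z^0_{g,n,d}=\{t=1\}$ and $\mathcal Z^\infty_{g,n,d}=\{\tau=0\}$ of $\mathcal M_d$ are proper DM stacks.*

Stability depends only on $\tau$ and the induced quasimap to $\mathbb P^N$. The proposition therefore follows from the next two lemmas.

**Lemma 5.2.** *Proposition 5.1 holds with ordinary quasimaps to $\mathbb P^N$ in place of critical LG quasimaps.*

*Proof.* Condition (S) allows only finitely many dual graphs and multidegrees, so the stacks are of finite type.

An unstable rational component carries a nonconstant map or a base point. If a leaf carries a base point, then $\tau\ne0$ on it. The automorphisms of the leaf preserving $\tau$ are then translations, and no nontrivial translation fixes the base point. So the relative automorphism groups are finite.

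We check the valuative criterion. Let $R$ be a complete discrete valuation ring with algebraically closed residue field, fraction field $\mathbb K$ and valuation $v$. Finite extensions are allowed. We are given a stable object over $\mathbb K$, with $t\in R$ or with $\ell$ defined over $R$. We must show that it has a unique stable extension.

*Step 1: reduction to smooth components.* Normalize the generic curve and mark the branches of its nodes. Any extension cuts into extensions of the pieces. Conversely, extensions of the pieces glue uniquely, since matching at the nodes holds generically and $\mathbb P^N$ is separated. The stabilized family $\bar C/R$ is determined by the generic fibre. By Lemma 4.1, each piece $C_{\mathbb K}$ is of one of three kinds.

1. $\tau=0$. Then no base points are allowed, and we use properness of the space of stable maps.
2. $t\ne0$ and $\tau=t\delta^{-1}$.
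3. $C_{\mathbb K}=(\mathbb P^1,\infty)$ and $\tau=a\,\partial_x$ with $a\in\mathbb K^*$. Here we trivialize the coefficient line over $R$. That line is $\ell$, or the restriction of $\omega^{\log}_{\bar C}$ to a section determined by the generic fibre.

In cases 2 and 3 we use the correspondence [BPR] between prestable models of a pointed curve and semistable vertex sets in its Berkovich analytification. Vertices are type 2 points and correspond to components of the closed fibre. Nonspecial points of a component correspond to unmarked open discs attached at its vertex that contain no vertex.

*Step 2: the height.* Define a function $h$ on type 2 points as follows.

* In case 2, let $h(\xi)=v(t)-\operatorname{dist}(\xi,\mathrm{Sk})$, where $\mathrm{Sk}$ is the minimal skeleton of the punctured curve.
* In case 3, let $h=v(a)-v(\varepsilon)$ at the point corresponding to the disc $|x-x_0|\le|\varepsilon|$.

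The formula $dx=\varepsilon\,dx'$ shows that $h(\xi)$ is the order of $\tau$ along the component $\xi$, in any model containing it. The height increases with slope one along the *inward path* from $\xi$ to $\mathrm{Sk}$, respectively to $\infty$.

Therefore $\tau$ extends over a model with vertex set $\mathsf V$ if and only if
$$h\ge0\ \text{ on }\mathsf V.\tag{4}$$
In that case $\tau$ is nonzero at the nonspecial points of components of height zero, and it vanishes on all other components.

*Step 3: extending the quasimap.* The generic quasimap consists of a map $\varphi:C_{\mathbb K}\to\mathbb P^N$ and an effective base divisor $B$. Let $\Xi$ consist of the points of $B$ and the type 2 points at which the reduction of $\varphi$ is nonconstant. This set is finite, by stable reduction for $\varphi$. Put $h=-\infty$ on $B$.

On any model, Zariski's main theorem applied to the graph of $\varphi$ shows that the indeterminacy points of $\varphi$ are exactly the closed points to which type 2 points of $\Xi$ specialize. Hence the quasimap extends, with no base point at a special point, exactly when no point of $\Xi$ specializes to a special point. The extension is unique: it is $\varphi^*\mathcal O(1)\otimes\mathcal O(\bar B)$ with its sections, extended across finitely many regular points of the surface.

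The base points in the closed fibre are the closed points to which $\Xi$ specializes. A component has positive degree exactly when it lies in $\Xi$ or contains a base point.

*Step 4: the stable model.* For $\xi\in\Xi$, let $\xi'=\xi$ if $h(\xi)\ge0$. Otherwise let $\xi'$ be the point of height zero on the inward path from $\xi$. The set $\Xi'$ of all $\xi'$ consists of type 2 points.

Assume (4). We claim that the quasimap extends and satisfies (B) if and only if $\Xi'\subset\mathsf V$.

By Steps 2 and 3, the first condition says that each $\xi\in\Xi$ is a vertex, or specializes to a nonspecial point of a component of height zero. In either case that vertex is $\xi'$. Conversely, suppose $\xi'\in\mathsf V$ and $\xi'\neq\xi$. The open disc attached at $\xi'$ that contains $\xi$ is unmarked and has negative height. By (4) it contains no vertex. So $\xi$ specializes to a nonspecial point of the component $\xi'$, which proves the claim.

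Under these conditions, the components of positive degree are exactly those in $\Xi'$. So (S) says that all unstable components lie in $\Xi'$.

There is a unique model with $\Xi'\subset\mathsf V$ and this property. To obtain it, take any model containing $\Xi'$ and successively contract the unstable components outside $\Xi'$. Uniqueness follows by dominating two such models by a third. Note that $\Xi'$ is nonempty when $C_{\mathbb K}$ is unstable, by (S).

Finally, this model satisfies (4). The minimum of $h$ on $\mathsf V$ is attained on $\mathrm{Sk}$ or at a leaf, and all leaves lie in $\Xi'$. ∎

**Lemma 5.3.** *For any $g,n$, the map from $\mathcal Z_{g,n}$ to the stack of prestable quasimaps to $\mathbb P^N$ is proper and of DM type.*

*Proof.* We use [CCK, Theorem 2.7 and §2.4.3]. It says that for a reductive group acting on an irreducible affine variety, with semistable locus equal to stable locus, the $(0+)$-stable quasimaps of fixed type and degree form a DM stack proper over the affine quotient.

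Take a family of prestable quasimaps to $\mathbb P^N$ on a curve $C\to S$. Working étale locally on $S$, choose:

* extra markings, away from the base points, that make $C$ stable;
* line bundles $L_1,L_2$ with $L_1\otimes L_2^{-1}=\omega^{\log}$, where $\omega^{\log}$ refers to the original markings;
* generating sections of $L_1$ and $L_2$, say $a$ and $b$ of them.

Put
$$V'=V\times\mathbb C^a\times\mathbb C^b,\qquad G'=\{(\gamma,s_1,s_2)\in\Gamma\times(\mathbb C^*)^2:\chi(\gamma)=s_1/s_2\},\qquad\theta'=\vartheta s_1^{M_1}s_2^{M_2}.$$
We claim three facts for large generic $(M_1,M_2)$.

(i) $V^{ss}\times(\mathbb C^a\setminus0)\times(\mathbb C^b\setminus0)\subset V'^{ss}\subset V^{ss}\times\mathbb C^{a+b}$.

The second inclusion follows by restricting to $G$. For the first, cover $V^{ss}$ by the nonvanishing loci of finitely many functions of weights $\vartheta^k\chi^j$ with $k>0$. Multiplying them by monomials of bidegree $(kM_1-j,\,kM_2+j)$ gives semi-invariants of weight $\theta'^k$.

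(ii) $V'^{ss}=V'^s$.

Otherwise some semistable point has an infinite reductive stabilizer. After translating the point, the identity component of its stabilizer in a fixed maximal torus is a nontrivial torus on which $\theta'$ is trivial. This torus belongs to a finite list independent of the $M_i$. It is not contained in $G$, by (i) and (H1). So $(M_1,M_2)$ lies on one of finitely many lines, which we avoid.

(iii) Over $\mathrm{Crit}\,W$, the first inclusion in (i) is an equality.

Suppose $(x,0,e)$ is semistable with $x\in\mathrm{Crit}^{ss}$. Then some $\phi\in\mathcal O(V)$ of weight $\vartheta^k\chi^{kM_1}$, with $k>0$, is nonzero at $x$. The function $|\phi|/\|\eta\|^k$ descends to the compact space $X$, so it is bounded on $\mathrm{Crit}^{ss}$. But $\Gamma$ multiplies it by $|\chi|^{kM_1}$, a contradiction. The other factor is treated in the same way.

Now consider the $(0+)$-stable quasimaps to $[V'/G']$ of the relevant degree, with the extra markings untwisted. Let $Q'$ be the closed substack of those that factor through $\mathrm{Crit}\,W\times\mathbb C^{a+b}$. By (iii), the semistable quotient of this locus is an $X$-bundle over $\mathbb P^{a-1}\times\mathbb P^{b-1}$. It is proper, so it has finite image in the affine quotient. Hence $Q'$ is a proper DM stack.

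By (iii) again, $Q'$ maps to the separated DM stack of $(0+)$-stable quasimaps to $\mathbb P^N\times\mathbb P^{a-1}\times\mathbb P^{b-1}$, without changing the coarse curve. This map is proper. A $G'$-bundle is a $\Gamma$-bundle together with two line bundles and an isomorphism between $L_\chi$ and their ratio. So the base change of this map to $S$ is exactly the stack of critical LG quasimaps inducing the given family. ∎

## 6. Proof of Theorem A

**Splitting.** We follow Behrend [Be]. Let $\xi:\overline M{}'\to\overline M_{g,n}$ be a gluing map with one node, separating or not. Let $\mathfrak G\to\mathfrak M_{g,n}$ be the corresponding gluing map of prestable curves.

Stabilization $\mathfrak M_{g,n}\to\overline M_{g,n}$ is flat. It pulls back the smoothing parameter of a node to the product of the smoothing parameters in the chain above that node. Hence $\xi^![\mathfrak M_{g,n}]$ is the pushforward of $[\mathfrak G]$ under the finite map $\mathfrak G\to\overline M{}'\times_{\overline M_{g,n}}\mathfrak M_{g,n}$. This is an identity of cycles, so it survives flat pullback to twisted curves.

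Both stability conditions are checked component by component. Lemmas 2.1(a), 3.1 and 2.1(c) therefore give, in the two cases,
$$\xi^*\Omega^\epsilon_{g,n}(\alpha)=\Omega^\epsilon_{g-1,n+2}(\alpha\otimes\Delta),\qquad\xi^*\Omega^\epsilon_{g,n}(\alpha)=\big(\Omega^\epsilon_{g_1,n_1+1}\times\Omega^\epsilon_{g_2,n_2+1}\big)(\alpha\otimes\Delta),$$
with the usual Koszul signs for reordering the insertions.

**The instanton class.** Identify $H(B\mathbb C^*)$ with $\mathbb Q[z]$, where $z=c_1(\ell)$. For $\phi\in\mathcal H$, let $J_d(\phi)\in\mathbb Q[z]$ be the pushforward of $\langle[\mathfrak A];\phi\rangle|_{\mathcal A_d}$ to $B\mathbb C^*$. It is defined by Proposition 5.1. Writing $\Delta=\sum_i\phi_i\otimes\phi^i$, set
$$c(z)=\sum_{d\ge1}q^d\sum_iJ_d(\phi^i)\,\phi_i.$$
Each $J_d$ vanishes on odd classes, so $c$ is even.

**The formula.** Push $\langle[\mathfrak S];\alpha\rangle|_{\mathcal M_d}$ forward along the proper map
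$$(\mathrm{st},t):\mathcal M_d\to\overline M_{g,n}\times\mathbb A^1.$$
The Gysin restrictions of the result to $t=1$ and $t=0$ are equal. By Lemma 2.1(a), each is computed by replacing $[\mathfrak S]$ with the corresponding fibre cycle.

At $t=1$, Lemma 4.1 gives the coefficient of $q^d$ in $\Omega^0_{g,n}(\alpha)$.

At $t=0$, Lemma 4.2 and its flat pullback to twisted curves give
$$\sum_k\frac1{k!}\,\mathrm{st}_*\big(\langle[\mathfrak D_k];\alpha\rangle|_{\text{stable, degree }d}\big).$$
Over $\mathfrak D_k$ the scaling vanishes on the main curve. So a quasimap is stable exactly when its main part is $\infty$-stable and its $k$ other parts are instantons. In particular $k\le d$.

By Lemmas 3.1 and 2.1, pushing $\langle[\mathfrak D_k];\alpha\rangle$ forward by $\mathrm{cut}$ gives the pullback to the torsor of
$$\sum_{i_1,\dots,i_k}\big\langle[\mathfrak M_{g,n+k}];\alpha\otimes\phi_{i_1}\otimes\dots\otimes\phi_{i_k}\big\rangle\times\prod_{j=1}^k\big\langle[\mathfrak A];\phi^{i_j}\big\rangle.$$
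We omit Koszul signs, which affect only terms killed by the $J_d$. The torsor is the base change of the smooth map
$$(\mathrm{id},K_1,\dots,K_k):\overline M_{g,n+k}\to\overline M_{g,n+k}\times(B\mathbb C^*)^k,$$
and pullback along this map substitutes $K_j$ for $z_j$. Restrict to the stable loci, push forward to $\overline M_{g,n+k}$, and sum over degrees. By smooth base change the result is $\Omega^\infty_{g,n+k}(\alpha,c(K_1),\dots,c(K_k))$. Applying $\pi_{k*}$ proves (1). ∎

Formula (1) also holds with descendant classes at the first $n$ markings on both sides. They are defined on $\mathcal M_d$ and are preserved by $\mathrm{gl}_k$, so one caps with them throughout.

## 7. Geometric phases

### 7.1 Proof of Theorem B

Here $I=Y$, and the $\infty$-stable critical quasimaps are the stable maps to $X$. The open part of $\mathbf Q_{g,n}$ without base points depends only on $Y$ and its $\mathbb C^*$-action. The Hessian of $W$ pairs $E_j$ with $E_{1-j}$. Thus $E=F\oplus(F^\vee\otimes\chi)$, and the quadratic part of $W$ is the pairing $\langle y,p\rangle$.

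*Step 1: reduction to the Hessian.* Let $\mathcal Y\to\mathbb A^1_\lambda$ be the deformation of $Y$ to the normal bundle $E$, with potential $W/\lambda^2$. Its fibrewise critical locus is $X\times\mathbb A^1$. By the holomorphic Morse–Bott lemma, near each point of this locus the family is a product, with potential $\sum_{i=1}^my_ip_i$.

The set $\{\operatorname{Re}\sum y_ip_i\ge0\}\subset\mathbb C^{2m}$ deformation retracts properly onto a real subspace of dimension $2m$. The subspace $\{p=0\}$ projects isomorphically onto it. So the vanishing cycles form a rank one local system on $X\times\mathbb A^1$, trivialized by the class of $F$ at $\lambda=0$.

This gives a Thom isomorphism $\mathrm{Th}:H^*(X)\to\mathcal H$ in every fibre, equal to $a\mapsto a\cap[F]$ at $\lambda=0$. The same argument applies to the $n$-fold fibre product of $\mathcal Y$ over $\mathbb A^1$. It gives a single germ of a class along $X^n\times\mathbb A^1$ that restricts to $\prod\mathrm{Th}(a_i)$ in every fibre.

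Apply the construction of §3 to this family, using maps without base points. It yields a class on $\overline M_{g,n}(X,\beta)\times\mathbb A^1$. Its restrictions at $\lambda=0$ and $\lambda=1$ agree. By Lemma 2.1(a), we may therefore assume $Y=E$ and $W=\langle y,p\rangle$.

*Step 2: the quadratic model.* Let $\mathbf X$ be the derived stack of stable maps $u$ to $X$ of class $\beta$, and put
$$\mathbb F=R\pi_*\bigoplus_{j\le0}u^*E_j\otimes(\omega^{\log})^j.$$
Base change along $F^n\subset E^n$ imposes $p=0$ at the markings. By Serre duality, the resulting derived stack is
$$\mathbf M=\operatorname{Tot}_{\mathbf X}(\mathbb F\oplus\mathbb F^\vee[-1]).$$
Now $w=0$, and the null-homotopy is the map $\mathbf M\to\mathbb A^1[-1]$ given by the duality pairing. By Lemma 2.1(a) and (b), the class to be computed is
$$\prod\mathrm{ev}_i^*a_i\cap\Phi_{\mathbf M/\mathfrak M_{g,n}}[\mathfrak M_{g,n}].$$

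Using a relatively ample line bundle, write $\mathbb F\simeq[F^0\xrightarrow{\partial}F^1]$ with $F^i$ vector bundles. Replace $\partial$ by $\lambda\partial$ and keep the duality pairing. This gives an LG morphism over $\mathfrak M_{g,n}\times\mathbb A^1$.

At a point $(y,p)\in H^0\oplus(H^1)^\vee$, the restriction of $\sigma$ to the relative obstruction space $H^1\oplus(H^0)^\vee$ is $(p,y)$ up to signs. Also $\sigma$ vanishes along the zero section, since the pairing is quadratic. So $Z$ is the zero section for every $\lambda$, and by Lemma 2.1(a) we may take $\lambda=0$.

Then $\mathbf M=\operatorname{Tot}_{\mathbf X}(P\oplus P^\vee[-1])$ with $P=F^0\oplus(F^1)^\vee$. Let $\mathfrak C\subset N_{\mathbf X}$ be the intrinsic normal cone of $\mathbf X$ over $\mathfrak M_{g,n}$. The normal bundle of $\mathbf M$ is smooth over $N_{\mathbf X}\times_{\mathbf X}(P\oplus P^\vee)$, with fibres $BP$. The function $\sigma$ is pulled back from the pairing on $P\oplus P^\vee$. The intrinsic normal cone of $\mathbf M$ is the preimage of $\mathfrak C\times_{\mathbf X}(P\oplus0)$.

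A Hermitian metric gives an antilinear isomorphism $x\mapsto\bar x$ from $P$ to $P^\vee$. The proper homotopy
$$x\mapsto(x\cos\theta,\ \bar x\sin\theta),\qquad0\le\theta\le\pi/2,\tag{5}$$
stays inside $\{\operatorname{Re}\sigma\ge0\}$. It carries $[P\oplus0]$ to $(-1)^{\operatorname{rk}P}[0\oplus P^\vee]$. By the definition of $\Phi$,
$$\Phi_{\mathbf M/\mathfrak M_{g,n}}[\mathfrak M_{g,n}]=(-1)^{\operatorname{rk}P}[\overline M_{g,n}(X,\beta)]^{\rm vir}.$$
This is a version of the Chang–Li $p$-field identity [CL].

*Step 3: signs.* Put $e=\sum_{j\le0}j\operatorname{rk}E_j$. By Riemann–Roch,
$$\operatorname{rk}P\equiv\operatorname{rk}\mathbb F\equiv\int_\beta c_1(F)+m(1-g)+en\pmod2.$$
Identify $H^*(X)$ with $\mathcal H$ by $(-1)^e\,\mathrm{Th}$. Then
$$\Omega^\infty_{g,n}=(-1)^{m(1-g)}\sum_\beta(-1)^{\int_\beta c_1(F)}q^{\deg\beta}\,\Omega^X_{g,n,\beta},$$
and (2) follows from (1).

Finally, apply the splitting axiom to the constant term of $\Omega^\infty_{0,4}(1,a,1,a')$. It shows that $(-1)^m\Delta$ is inverse to the Poincaré pairing, so it is the diagonal class of $X$. The normalization $(-1)^{m(1-g)}$ then gives both splitting axioms for $\Omega^{\rm GLSM}$ with the diagonal of $X$. ∎

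### 7.2 Proof of Corollary C

*Degrees.* The weights of $E$ sum to $m$, so $\deg u^*\mathbb T=\kappa(u)+m(2g-2+n)$. For an instanton we have $(g,n)=(0,1)$, so $T_f$ has rank $\kappa-m$.

Use complex dimensions and degrees. The state $\mathrm{Th}(a)$ has dimension $\dim X+m-\deg a$. Also $[\mathfrak A]$ has dimension $-2$ and $B\mathbb C^*$ has dimension $-1$. So instantons of Chern number $\kappa$ contribute to $J_d(a)$ a multiple of $z^{1-\kappa-\dim X+\deg a}$. Their contribution to $c(z)$ is therefore homogeneous of degree $1-\kappa$, where $\deg z=1$.

(1) If $\kappa>0$, then $c\in H^0(X)[[q]]$. The terms with $k>0$ vanish by the fundamental class axiom.

(2) If $\kappa=0$, then $c=b+b_0z$. Forget the last extra marking. The classes $K_j$ with $j<k$ are pulled back, while $K_k$ has degree $2g-2+n$ on the fibres. By the divisor and fundamental class axioms, each insertion of $c$ contributes the factor $\int_\beta b+(2g-2+n)b_0$. Summing over $k$ gives the exponential.

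(3) Let $G=\mathbb C^*$ act on $(x_1,x_2,p)$ with weights $(1,1,-2)$. Let the second factor of $\Gamma$ act with weights $(0,0,1)$, and let $\vartheta$ be the identity character of $G$. This is the example of [TX, §3.2] for the quadric $x_1x_2$. The vacuum is two points, $m=1$, $e=0$ and $\kappa=0$. The state $1$ is represented by $\{p=0\}$.

A degree one instanton has domain $\mathbb P^1$, line bundle $L=\mathcal O(1)$, one base point $y$, and $\tau\ne0$. One of $x_1,x_2$ is zero; take $x_1=0$. Translation and gauge symmetry normalize $x_2$, and $\tau$ identifies $T_y\mathbb P^1$ with $\ell^{-1}$.

Impose $p(\infty)=0$, and use Lemma 2.1(b) to work over $B\mathbb C^*$. The nearby quasimaps form the vector space $P=H^0(L)$, with coordinate $x_1$. The obstruction bundle is $H^1(L^{-2}\otimes\omega)=H^0(L^2)^\vee$, and $\sigma$ is the pairing with $x_1x_2$. The map $x_2:P\to H^0(L^2)$ is injective, with cokernel
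$$L^2|_y\cong(T_y\mathbb P^1)^{\otimes2}\cong\ell^{-2}.$$
Apply the homotopy (5) over finite-dimensional approximations of $B\mathbb C^*$. It gives the class $(-1)^2c_1(\ell^2)=2z$ at each point of $X$. Since $\Delta$ is minus the diagonal class, $c(z)=-2qz+O(q^2)$. By part (2),
$$\Omega^{\rm GLSM}_{0,3}(1,1,1)=2-4q+O(q^2).$$
For any class independent of $z$, the right side of formula (2) would equal $2$, because $\int_{\overline M_{0,3+k}}1=0$ for $k>0$. ∎
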